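# B → f₂(1270) form factors with light-cone sum rules to all orders in the meson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the QCD equations of motion for the quark-antiquark matrix elements of a meson with spin $J\ge1$ and natural parity, off the light cone and up to operators containing the gluon field strength. The solution is unique and is fixed by two decay constants. From it we derive tree-level light-cone sum rules for the vector, axial-vector and tensor form factors, in which this contribution is summed over all twists and is exact in the meson and light-quark masses. The spectral densities are given in terms of Legendre polynomials. For $B\to f_2(1270)$ we add the twist-three quark-gluon terms and obtain $V(0)=0.17(3)$, $A_1(0)=0.13(2)$ and $T_1(0)=0.13(2)$, where the errors are those of the meson couplings.

## I. Introduction

Semileptonic and radiative $B$ decays into tensor mesons test the chiral structure of the weak current independently of decays into vector mesons. Their interpretation requires the transition form factors, which at large recoil can be calculated with light-cone sum rules (LCSR) [1]. A particular difficulty is the large mass $m$ of the tensor meson. The value $m^2=1.6\ \text{GeV}^2$ is not small compared with the Borel parameter, so the twist expansion converges slowly.

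The distribution amplitudes (DAs) of tensor mesons were constructed in Refs. [2,3] and applied to the form factors in Ref. [4]. The most complete calculation of this type is that of Emmerich, Strohmaier and Schäfer [5]. It includes three-particle DAs and twist-four mass terms, finds the latter to be as large as 30%, and leaves higher twists and further SU(3) breaking terms open. Sum rules with $B$-meson DAs are a separate approach [6]. They have recently been extended to $O(\alpha_s)$ at leading power in $1/m_b$ [7].

For vector mesons the mass terms are known at twist four [8] and, for asymptotic DAs, at twist five [9]. The trace terms of operators with fixed geometric twist were summed in Ref. [10]. The separation of kinematic corrections from quark-gluon operators is discussed in Ref. [11]. We also use an idea familiar from $B$-meson DAs [12]: neglecting such operators puts the partons on their mass shell.

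In this paper we sum the mass corrections to the form factors over all twists. We show that the part of the correlation function without gluon field strengths is a single partial wave, and we calculate it exactly for arbitrary spin and quark masses. To our knowledge this has not been done for either tensor or vector mesons. The quark-gluon terms for $f_2(1270)$ are included at twist three. Radiative corrections are not included.

In section II we derive the sum rules, and in section III we evaluate them. The appendix contains the solution of the equations of motion (EOM) and the DAs.

## II. Form factors and light cone sum rules

Let $M=q_1\bar q_2$ have momentum $P$, mass $m>m_1+m_2$, spin $J\geq1$ and parity $(-1)^J$. We write $p=P+q$ and $s=p^2$. From the polarization tensor we form $e_\mu=e^*_{\mu\nu_2\dots\nu_J}q^{\nu_2}\cdots q^{\nu_J}/m_B^{J-1}$. Our conventions are $\epsilon_{0123}=1$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $D=\partial-ig_sA$. The form factors are those of Ref. [5],

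$$
\begin{aligned}
\langle M|\bar q_1\gamma_\mu b|B\rangle&=\frac{2V}{m_B+m}\epsilon_{\mu\nu\alpha\beta}e^\nu p^\alpha P^\beta,\\
\langle M|\bar q_1\gamma_\mu\gamma_5 b|B\rangle&=i(m_B+m)A_1e_\mu-i(eq)\Big[\frac{A_2\,(p+P)_\mu}{m_B+m}+\frac{2m}{q^2}(A_3-A_0)q_\mu\Big],\\
\langle M|\bar q_1\sigma_{\mu\nu}\gamma_5 b|B\rangle&=A\,e_{[\mu}(p+P)_{\nu]}-B\,e_{[\mu}q_{\nu]}-\frac{2C\,(eq)}{m_B^2-m^2}P_{[\mu}q_{\nu]},
\end{aligned}\tag{1}
$$

with $a_{[\mu}b_{\nu]}=a_\mu b_\nu-a_\nu b_\mu$ and

$$
2mA_3=(m_B+m)A_1-(m_B-m)A_2,\qquad T_1=A,\qquad T_2=A-\frac{q^2B}{m_B^2-m^2},\qquad T_3=B+C .
$$

For $f_2=(\bar uu+\bar dd)/\sqrt2$ we normalize to one flavor, so that (1) refers to $\sqrt2\,\langle f_2|\bar u\Gamma b|B\rangle$.

The form factors appear in the $B$-meson pole of the correlation function

$$
\Pi_\Gamma=i\!\int\! d^4x\,e^{iqx}\langle M|T\{\bar q_1\Gamma b(x)\,\bar b\,i\gamma_5q_2(0)\}|0\rangle=\frac{f_Bm_B^2}{m_b+m_2}\,\frac{\langle M|\bar q_1\Gamma b|B\rangle}{m_B^2-s}+\dots\tag{2}
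$$

For the operator product expansion we write the $b$-quark propagator in the background field as

$$
(m_b-i\gamma\!\cdot\! D)^{-1}=\mathcal G\,(m_b+i\gamma\!\cdot\! D),\qquad \mathcal G=\big(m_b^2+D^2-\tfrac12g_s\sigma G\big)^{-1}.
$$

The last factor acts on $e^{-ipy}\gamma_5q_2(y)$, where the Dirac equation turns it into a constant matrix. In any background field we therefore have

$$
\Pi_\Gamma=\int\! d^4x\,e^{iqx}\langle M|\bar q_1(x)\,\Gamma\,\mathcal G(x,0)\,X\,q_2(0)|0\rangle,\qquad X=(\gamma\!\cdot\! p+\bar m)\,i\gamma_5,\tag{3}
$$

with $\bar m=m_b-m_2$. Near the light cone [13]

$$
\mathcal G(x,0)=\int\!\frac{d^4k}{(2\pi)^4}e^{-ikx}\bigg[\frac{[x,0]}{m_b^2-k^2}+\frac{g_s}{2}\int_0^1\! dv\,\frac{\sigma G(vx)}{(m_b^2-k^2)^2}+\dots\bigg],\tag{4}
$$

where $[x,0]$ is the Wilson line. The omitted terms contain the field strength and have twist four or higher.

We first drop all operators containing $G_{\mu\nu}$ and call the result the *gluon-free part*. In the appendix we show that the quark-antiquark matrix element is then an average over the direction $\hat k$ of an on-shell pair in the meson rest frame. The pair has momenta $k_1=(E_1,\kappa\hat k)$ and $k_2=(E_2,-\kappa\hat k)$, and a known Dirac matrix $\Psi(\hat k)$. We use the abbreviations

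$$
\mu_\pm=\frac{m_1\pm m_2}{m},\qquad r_\pm=\sqrt{1-\mu_\pm^2},\qquad \kappa=\frac m2r_+r_-,\qquad E_{1,2}=\frac m2(1\pm\mu_+\mu_-).
$$

In this frame we choose $q=(q_0,-Q\hat z)$, so that

$$
q_0=\frac{s-q^2-m^2}{2m},\qquad p_0=q_0+m,\qquad Q^2=q_0^2-q^2 .
$$

Also $e^\mu=(Q/m_B)^{J-1}(0,\mathbf e)$, where $\mathbf e^i=e^{*i3\dots3}$ is independent of $s$. Equation (3) becomes

$$
\Pi_\Gamma=\int\frac{d\Omega}{4\pi}\,\frac{\operatorname{tr}[\Psi(\hat k)\,\Gamma X]}{2\kappa Q\,(z-\cos\theta)},\qquad z=\frac{\Delta-2E_1q_0}{2\kappa Q},\qquad \Delta=m_b^2-m_1^2-q^2.\tag{5}
$$

Next we need the dispersion representation in $s$. We assume $q^2\ge0$ and $\Delta>2E_1\sqrt{q^2}$, which for $f_2(1270)$ covers the whole physical region.

Near $\mathbf q=0$ the integral (5) is analytic and rotationally covariant in $\mathbf q$. The coefficients of the Lorentz structures in (1) are therefore regular at $Q=0$. They can be singular only if

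$$
(\Delta-2E_1q_0)^2=4\kappa^2c^2(q_0^2-q^2)
$$

for some $c\in[-1,1]$. The discriminant of this equation for $q_0$ is proportional to $c^2[\Delta^2-4q^2(E_1^2-\kappa^2c^2)]\ge0$. Hence all roots are real, and inspection of the two sides shows that they satisfy $q_0>\sqrt{q^2}$.

In that region $dz/dq_0\propto2E_1q^2-\Delta q_0<0$. Thus there is a single cut, $|z|\le1$, with at most logarithmic branch points. The spectral density is $1/(4\kappa Q)$ times the azimuthal average of the numerator at $\cos\theta=z$. For massless light quarks the cut begins at

$$
s_{\min}=m_b^2+\frac{m^2m_b^2}{m_b^2-q^2}.\tag{6}
$$

At any finite twist the cut begins at $m_b^2$, and this shift of the threshold appears only as a series of end-point terms.

The azimuthal averages are calculated in the appendix. With the Legendre polynomial $P_J=P_J(z)$ and $R=\int_z^1dz'P_J(z')$, they are given by six functions,

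$$
\begin{aligned}
v_\parallel&=\alpha(J+1)R+\mu_+\gamma zP_J,&\quad v_\perp&=\alpha(zP_J+R)+\mu_+\gamma JR,&\quad g&=\frac{r_+}{r_-}\alpha P_J,\\
w_\parallel&=\gamma zP_J+\mu_+\alpha(J+1)R,& w_\perp&=\gamma JR+\mu_+\alpha(zP_J+R),& h&=\frac{r_+}{r_-}\gamma P_J .
\end{aligned}\tag{7}
$$

The two constants are fixed by the decay constants $f$ and $f^T$,

$$
\alpha=\mathcal N\,\frac{f-\mu_+f^T}{J+1},\qquad \gamma=\mathcal N\,\frac{f^T-\mu_+f}{J},\qquad \mathcal N=\frac{m\,(2J+1)!!}{(J-1)!\;r_+^{J+1}r_-^{J-1}}.\tag{8}
$$

We denote the averaged traces of $\Psi$ with $1$, $\gamma^\mu$, $\gamma^\mu\gamma_5$ and $\sigma^{\mu\nu}$ by $\mathsf S$, $\mathsf V^\mu$, $\mathsf A^\mu$ and $\mathsf T^{\mu\nu}$. Their nonzero components are

$$
\begin{gathered}
\mathsf S=-h\,\mathbf e_3,\qquad \mathsf V^0=-\mu_-h\,\mathbf e_3,\qquad \mathsf V^i=(v_\parallel\mathbf e_3\hat z+v_\perp\mathbf e_\perp)^i,\qquad \mathsf A^i=-ig\,(\hat z\times\mathbf e)^i,\\
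\mathsf T^{0i}=i(w_\parallel\mathbf e_3\hat z+w_\perp\mathbf e_\perp)^i,\qquad \mathsf T^{ij}=-i\mu_-g\,\epsilon^{ijk}(\hat z\times\mathbf e)^k .
\end{gathered}\tag{9}
$$

For $\Gamma=\gamma^\mu$, $\gamma^\mu\gamma_5$ and $\sigma^{\mu\nu}\gamma_5$ the averaged numerators are

$$
\begin{aligned}
N^\mu&=i\bar m\mathsf A^\mu+p_\nu\operatorname{tr}[\Psi\sigma^{\mu\nu}\gamma_5],\\
N_5^\mu&=i\bar m\mathsf V^\mu-ip^\mu\mathsf S-p_\nu\mathsf T^{\mu\nu},\\
N_5^{\mu\nu}&=i\bar m\mathsf T^{\mu\nu}-i\operatorname{tr}[\Psi\sigma^{\mu\nu}\gamma\!\cdot\! p].
\end{aligned}
$$

The remaining traces reduce to (9) by

$$
\begin{aligned}
\sigma^{ij}\gamma_5&=-i\epsilon^{ijk}\sigma^{0k},\\
\sigma^{0i}\gamma\!\cdot\! p&=-ip_0\gamma^i+ip^i\gamma^0-\epsilon^{ijk}p^j\gamma^k\gamma_5,\\
\sigma^{ij}\gamma\!\cdot\! p&=\epsilon^{ijk}\big(p_0\gamma^k\gamma_5-p^k\gamma^0\gamma_5-i\epsilon^{kln}p^l\gamma^n\big).
\end{aligned}
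$$

This gives

$$
\begin{gathered}
N^i=n_V(\hat z\times\mathbf e)^i,\qquad N_5^0=in_0\mathbf e_3,\qquad N_5^i=i(n_\parallel\mathbf e_3\hat z+n_\perp\mathbf e_\perp)^i,\\
N_5^{ij}=t_0\,\epsilon^{ijk}(\hat z\times\mathbf e)^k,\qquad N_5^{0i}=-(t_\parallel\mathbf e_3\hat z+t_\perp\mathbf e_\perp)^i,
\end{gathered}
$$

with

$$
\begin{aligned}
n_V&=Qw_\perp+(\bar m-\mu_-p_0)g,\\
n_0&=(p_0-\mu_-\bar m)h-Qw_\parallel,&\qquad t_0&=Qv_\perp-(p_0-\mu_-\bar m)g,\\
n_\parallel&=\bar mv_\parallel+p_0w_\parallel-Qh,& t_\parallel&=\bar mw_\parallel+p_0v_\parallel-\mu_-Qh,\\
n_\perp&=\bar mv_\perp+p_0w_\perp-\mu_-Qg,& t_\perp&=\bar mw_\perp+p_0v_\perp-Qg .
\end{aligned}\tag{10}
$$

We now compare with the structures in (1), subtract the continuum above the duality threshold $s_0$, and apply the Borel transformation. With the shorthand

$$
\langle\!\langle F\rangle\!\rangle=\frac{m_b+m_2}{f_Bm_B^2}\int\limits_{s<s_0,\ |z|<1}\frac{ds}{4\kappa Q}\Big(\frac{m_B}{Q}\Big)^{J-1}e^{(m_B^2-s)/M^2}F,
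$$

where $M^2$ is the Borel parameter, the sum rules are

$$
\begin{aligned}
V&=\frac{m_B+m}{2m}\Big\langle\!\!\Big\langle\frac{n_V}{Q}\Big\rangle\!\!\Big\rangle,\\
A_1&=\frac{\langle\!\langle n_\perp\rangle\!\rangle}{m_B+m},\\
A_2&=-\frac{m_B+m}{2m}\Big\langle\!\!\Big\langle\frac{n_0}{Q}+\frac{q_0(n_\parallel-n_\perp)}{Q^2}\Big\rangle\!\!\Big\rangle,\\
A_0&=A_3+\frac{q^2}{2m}\bigg[\frac{A_2}{m_B+m}-\Big\langle\!\!\Big\langle\frac{n_\parallel-n_\perp}{Q^2}\Big\rangle\!\!\Big\rangle\bigg],\\
A&=\frac1{2m}\Big\langle\!\!\Big\langle t_\perp-\frac{q_0t_0}{Q}\Big\rangle\!\!\Big\rangle,\\
B&=A-\Big\langle\!\!\Big\langle\frac{t_0}{Q}\Big\rangle\!\!\Big\rangle,\\
C&=\frac{m_B^2-m^2}{2m}\Big\langle\!\!\Big\langle\frac{t_\perp-t_\parallel}{Q^2}\Big\rangle\!\!\Big\rangle .
\end{aligned}\tag{11}
$$

Equations (7), (8), (10) and (11) are our main result. They give the complete gluon-free part without expansion in twist, $m$, $m_1$ or $m_2$. The constraints $A_0(0)=A_3(0)$ and $T_1(0)=T_2(0)$ hold identically.

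The mass dependence can be checked with the divergence of the axial current and with the Gordon identity. These require

$$
\begin{aligned}
q_0n_0+Qn_\parallel&=(m_b+m_1)\big[Qv_\parallel+(\bar m-\mu_-p_0)h\big],\\
Qt_\perp-q_0t_0&=(m_b+m_1)\,n_V+Q\,m\,r_+^2\alpha R .
\end{aligned}
$$

Both follow from (7) and (10) on using $2\kappa Qz=\Delta-2E_1q_0$.

We now add the gluon terms for $f_2(1270)$, with $J=2$ and $m_1=m_2=0$, to twist-three accuracy. They enter in two ways.

First, they change the two-particle DAs. Since $q_\perp=0$, the scalar propagator in (4) depends only on the quark momentum fraction $u$, up to terms that raise the twist by two. Each Dirac component is then a convolution of one DA with $1/\mathcal D$, where $\mathcal D=m_b^2-q^2-2uPq$. Its discontinuity is that DA at $u=(1+z)/2$. Equations (9)–(11) therefore remain valid with

$$
(v_\parallel,v_\perp,g)=fm\,(\phi_\parallel,g_v,g_a),\qquad (w_\perp,w_\parallel,h)=f^Tm\,(\phi_\perp,h_t,h_s).\tag{12}
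$$

The DAs are listed in (A8). Their gluon-free parts coincide with (7), so those parts stay exact.

Second, there is the $\sigma G$ term in (4). Let $\ell=\frac m2(1,\hat z)$ be the light-like part of $P$. For the three-particle DAs defined in (A7), only two traces are nonzero:

$$
\begin{aligned}
-\tfrac14fm(\mathcal V-\mathcal A)\operatorname{tr}[\gamma\!\cdot\!\ell\,\sigma^{\mu\nu}\gamma_5\,\gamma\!\cdot\!\ell\;\gamma\!\cdot\!\mathbf e_\perp X]&=-fm(\mathcal V-\mathcal A)\,2(\ell p)\,\mathbf e_\perp^{[\mu}\ell^{\nu]},\\
-\tfrac18f^Tm\,\mathbf e_3\mathcal T\operatorname{tr}[\gamma\!\cdot\!\ell\,\gamma^\perp_\beta\,\gamma^\mu\gamma_5\,\gamma\!\cdot\!\ell\,\gamma_\perp^\beta X]&=if^Tm\,\mathbf e_3\mathcal T\,2(\ell p)\,\ell^\mu .
\end{aligned}
$$

Here $\mathbf e_\perp$ is read as a four-vector. Both traces multiply $1/\mathcal D^2$ with $u=\alpha_3+v\alpha_2$. To this accuracy $2(\ell p)/\mathcal D^2=\partial_u(1/\mathcal D)$, and a partial integration gives

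$$
\delta A=\frac{fm}{2}\langle\!\langle K'(u)\rangle\!\rangle,\qquad \delta A_2=\frac{(m_B+m)f^Tm}{2}\Big\langle\!\!\Big\langle\frac{L'(u)}{Q}\Big\rangle\!\!\Big\rangle,\tag{13}
$$

where, with $\bar u=1-u$,

$$
(K,L)=\int_0^u\!d\alpha_3\int_0^{\bar u}\!\frac{d\alpha_1}{\alpha_2}\,(\mathcal V-\mathcal A,\ \mathcal T).
$$

The corrected $A$ and $A_2$ are to be used in the expressions for $B$, $A_3$ and $A_0$.

At $q^2=0$ one has $u=m_b^2/(s-m^2)$. With the DAs (A8) we find, for example,

$$
\begin{aligned}
V(0)&=\frac{10\,m(m_B+m)}{f_Bm_Bm_b}\int_{u_0}^1\!du\,\mathcal E(u)\Big[3f^Tu\bar u(2u-1)+\frac{m}{m_b}f(1-2\zeta_3)\,u(1-6u\bar u)\Big],\\
T_1(0)&=\frac{10\,m}{f_Bm_B}\int_{u_0}^1\!du\,\mathcal E(u)\Big[3f^Tu\bar u(2u-1)+\frac m{m_b}f(1-2\zeta_3)\,u^2(4u-3)\Big],
\end{aligned}\tag{14}
$$

with

$$
\mathcal E(u)=e^{(m_B^2-m^2-m_b^2/u)/M^2},\qquad u_0=\frac{m_b^2}{s_0-m^2}.
$$

For these two form factors the entire series of mass corrections amounts to lowering $m_B^2$ in the exponent, and $s_0$, by $m^2$.

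## III. Numerical analysis and discussion

We take the masses and the threshold from Ref. [5],

$$
m=1.275\ \text{GeV},\quad m_B=5.279\ \text{GeV},\quad m_b=4.8\ \text{GeV},\quad s_0=35.5\ \text{GeV}^2,
$$

and choose $M^2=6\ \text{GeV}^2$. We use $f_B=0.13$ GeV, which is about the value of the tree-level two-point sum rule for these parameters. All results scale as $1/f_B$.

At 1 GeV the couplings are $f=0.101(10)$ GeV, $f^T=0.117(25)$ GeV, $\zeta_3=0.15(8)$ and $\xi_3=0.16(3)$ [2,3,5]. We evolve them to 2.2 GeV at one loop, neglecting singlet mixing. The exponents for $f$, $f^T$, $f\zeta_3$ and $f^T\xi_3$ are $\frac{32}{81}$, $\frac49$, $\frac{77}{81}$ and $\frac{55}{81}$, and the ratio of strong couplings is taken as 0.58. This gives

$$
f=82(8),\qquad f^T=92(20),\qquad f\zeta_3=9(5),\qquad f^T\xi_3=13(4)\quad\text{(all in MeV)}.
$$

The sum rules are linear in these four quantities. Table I lists the coefficients, so the results can be updated directly. The one-dimensional integrals were evaluated by hand with four-point Gauss–Legendre quadrature. The errors come from the four couplings, added in quadrature. They do not include $m_b$, $s_0$, $f_B$ or omitted corrections.

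**Table I.** Coefficients of the couplings in GeV$^{-1}$ and the resulting $B\to f_2(1270)$ form factors. The columns $f$ and $f^T$ contain all twists.

| $q^2$ [GeV²] | Form factor | $f$ | $f^T$ | $f\zeta_3$ | $f^T\xi_3$ | Result | Ref. [5] |
|---|---|---|---|---|---|---|---|
| 0 | $V$ | 0.77 | 1.36 | −1.5 | 0 | 0.17(3) | 0.30(3) |
| 0 | $A_1$ | 0.52 | 0.97 | −0.3 | 0 | 0.13(2) | 0.17(1) |
| 0 | $A_2$ | 0.29 | 0.93 | −0.6 | −1.2 | 0.09(2) | 0.11(2) |
| 0 | $A_0$ | 0.88 | 1.02 | 0.2 | 1.8 | 0.19(2) | 0.22(2) |
| 0 | $T_1$, $T_2$ | 0.65 | 0.99 | −1.3 | 0 | 0.13(2) | 0.11(2), 0.12(1) |
| 0 | $T_3$ | 0.24 | 0.78 | −1.5 | −0.4 | 0.07(2) | −0.02(4) |
| 10 | $V$ | 2.03 | 3.43 | −4.1 | 0 | 0.45(7) | |
| 10 | $A_1$ | 0.91 | 1.63 | 0.1 | 0 | 0.23(3) | |
| 10 | $A_2$ | 0.30 | 2.21 | −0.6 | −3.9 | 0.17(5) | |
| 10 | $A_0$ | 2.20 | 2.82 | 0.6 | 5.4 | 0.51(6) | |
| 10 | $T_1$ | 1.71 | 2.51 | −3.4 | 0 | 0.34(5) | |
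| 10 | $T_2$ | 1.12 | 1.55 | −1.2 | 0 | 0.22(3) | |
| 10 | $T_3$ | 0.21 | 1.94 | −3.1 | −1.1 | 0.15(4) | |

The summed expressions are stable. At fixed $f_B$ the gluon-free part of $T_1(0)$ is 0.147, 0.145 and 0.146 for $M^2=4$, 6 and 8 GeV². The mean value of $s$ in this sum rule is $(5.29\ \text{GeV})^2$, close to $m_B^2$.

To see the size of the higher terms, we expand $z$, $s_{\min}$ and $2mQ$ in $m^2$ at fixed $s$ and $q^2$. For the gluon-free part of $V$ we obtain:

| $q^2$ [GeV²] | Zeroth order | Through $m^2$ | All orders |
|---|---|---|---|
| 0 | 0.250 | 0.179 | 0.188 |
| 10 | 0.70 | 0.44 | 0.48 |

The mass corrections lower $V$ by 25% at $q^2=0$ and by 31% at $q^2=10\ \text{GeV}^2$. The terms beyond first order amount to about 4% and 8% of the result.

Our $V(0)$ and $T_3(0)$ differ from Ref. [5] by much more than these higher terms. The large-recoil relation $m_BV/(m_B+m)\simeq T_1$ [14] provides a test that does not depend on $f_B$. At $q^2=0$ the ratio of its two sides is 1.05 for our results and 2.2 for those of Ref. [5]. We also find that the EOM require the opposite sign for the twist-four DA $\mathbb A(u)$ to the one printed there, see (A6). We have not established how much of the numerical difference this sign explains.

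To summarize, we have obtained the gluon-free part of the tree-level sum rules for all seven form factors in closed form. This removes the truncation error in the meson and light-quark masses from that part. The same formulas apply to $K_2^*$, $a_2$, $\rho$, $K^*$ and higher-spin mesons of natural parity. Still missing are quark-gluon terms beyond twist three and the $O(\alpha_s)$ corrections, which include the two-gluon DAs of $f_2$. In this respect the leading-power $O(\alpha_s)$ calculation of Ref. [7] is complementary to ours. The largest error in Table I comes from $f^T$.

## Appendix A: Distribution amplitudes

Consider the Taylor expansion of $\langle M|\bar q_{1a}(x)[x,y]q_{2b}(y)|0\rangle$ in $x-y$. Its coefficients define a linear functional $\Psi_{ba}$ on polynomials in the relative momentum $k=(k_1-k_2)/2$, with $k_1+k_2=P$. Derivatives of the Wilson line and commutators of covariant derivatives only produce operators containing $G_{\mu\nu}$. Without these operators the EOM read

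$$
(\gamma\!\cdot\! k_2+m_2)\Psi=0,\qquad\Psi(\gamma\!\cdot\! k_1-m_1)=0 .\tag{A1}
$$

They imply $(k_i^2-m_i^2)\Psi=0$. In the rest frame this fixes $k^0$ and $\mathbf k^2=\kappa^2$. Hence $\Psi$ is a formal series of spherical harmonics in $\hat k$.

Dirac matrices carry spin zero or one under rotations, so only the harmonics $l=J-1,J,J+1$ can occur. The series terminates and $\Psi(\hat k)$ is a polynomial. Thus

$$
\langle M|\bar q_1(x)\Gamma q_2(y)|0\rangle=\int\frac{d\Omega}{4\pi}\,e^{ik_1x+ik_2y}\operatorname{tr}[\Psi(\hat k)\Gamma].\tag{A2}
$$

In the Dirac representation, with $c_i^\pm=\sqrt{E_i\pm m_i}$ and $\hat\sigma=\boldsymbol\sigma\cdot\hat k$, the general solution of (A1) is

$$
\Psi=\frac1{2mr_-}\begin{pmatrix}-c_1^+c_2^-\,\hat\sigma\chi&c_1^-c_2^-\,\hat\sigma\chi\hat\sigma\\ c_1^+c_2^+\,\chi&-c_1^-c_2^+\,\chi\hat\sigma\end{pmatrix},
$$

where $\chi(\hat k)$ is an arbitrary $2\times2$ matrix. Define

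$$
\mathbf e^i(\hat k)=e^{*ii_2\dots i_J}\hat k^{i_2}\cdots\hat k^{i_J},\qquad Y=\hat k\cdot\mathbf e(\hat k),\qquad\mathbf t=\mathbf e(\hat k)-\hat kY .
$$

Rotational covariance allows four structures in $\chi$, namely $\boldsymbol\sigma\cdot\mathbf t$, $\hat\sigma Y$, $Y$ and $\boldsymbol\sigma\cdot(\hat k\times\mathbf t)$. The last two have unnatural parity. This leaves $\chi=\alpha\,\boldsymbol\sigma\cdot\mathbf t+\gamma\,\hat\sigma Y$ with two constants.

The products of the $c_i^\pm$ satisfy

$$
c_1^+c_2^+\pm c_1^-c_2^-=mr_-\{1,\mu_+\},\qquad c_1^+c_2^-\pm c_1^-c_2^+=mr_+\{1,\mu_-\},
$$

where the first entry belongs to the upper sign. With $\beta=r_+/r_-$, the traces before azimuthal averaging are

$$
\begin{gathered}
\mathsf S=-\beta\gamma Y,\qquad\mathsf V^0=\mu_-\mathsf S,\qquad\mathsf V^i=(\alpha\mathbf t+\mu_+\gamma\hat kY)^i,\qquad\mathsf A^i=-i\beta\alpha(\hat k\times\mathbf t)^i,\\
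\mathsf T^{0i}=i(\gamma\hat kY+\mu_+\alpha\mathbf t)^i,\qquad\mathsf T^{ij}=\mu_-\epsilon^{ijk}\mathsf A^k .
\end{gathered}\tag{A3}
$$

The decay constants are defined with a light-like vector $n=(1,\boldsymbol\nu)$ by

$$
\begin{aligned}
\langle M|\bar q_1\gamma\!\cdot\! n\,(2kn)^{J-1}q_2|0\rangle&=f\,m^Je^*_{n\dots n},\\
\langle M|\bar q_1\sigma_{\mu\nu}n^\nu(2kn)^{J-1}q_2|0\rangle&=-if^Tm^{J-1}(Pn)\,e^*_{\mu n\dots n}.
\end{aligned}
$$

Here $k$ stands for the covariant relative derivative, and $\mu$ is transverse to $n$ and $P$. For $J=2$ these are the couplings of Ref. [5].

Only the harmonics with $l=J-1$ contribute to these matrix elements. The $l=J-1$ parts of $\hat kY$ and $\mathbf t$ are $\frac{J}{2J+1}\mathbf e(\hat k)$ and $\frac{J+1}{2J+1}\mathbf e(\hat k)$. Using

$$
\int\frac{d\Omega}{4\pi}\,\mathbf e(\hat k)\,(\hat k\cdot\boldsymbol\nu)^{J-1}=\frac{(J-1)!}{(2J-1)!!}\,\mathbf e(\boldsymbol\nu),
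$$

we obtain

$$
(J+1)\alpha+\mu_+J\gamma=r_+^2\mathcal Nf,\qquad J\gamma+\mu_+(J+1)\alpha=r_+^2\mathcal Nf^T ,
$$

whose solution is (8).

The homogeneous EOM therefore have exactly one solution for given $f$ and $f^T$. Since the full EOM are linear, each Taylor coefficient in QCD differs from that of (A2) by a finite combination of matrix elements containing $G_{\mu\nu}$. For massless quarks this difference includes all Gegenbauer moments above the asymptotic one, in line with Ref. [11]. No further gluon-free parameter exists.

Helicities $|\lambda|\ge2$ drop out of the azimuthal averages. For the remaining ones, with $\mathbf e=\mathbf e(\hat z)$,

$$
Y=\mathbf e_3P_J(\cos\theta)+\frac{2}{J+1}(\mathbf e_\perp\!\cdot\hat k)\,P_J'(\cos\theta),
$$

and $J\mathbf t$ is the gradient of $Y$ on the sphere. Legendre's equation gives $(1-z^2)P_J'=J(J+1)R$. The averages at $\cos\theta=z$ are then

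$$
\begin{aligned}
Y&\to P_J\mathbf e_3,&\qquad\hat kY&\to zP_J\mathbf e_3\hat z+JR\,\mathbf e_\perp,\\
\hat k\times\mathbf t&\to P_J\,\hat z\times\mathbf e,&\mathbf t&\to(J+1)R\,\mathbf e_3\hat z+(zP_J+R)\,\mathbf e_\perp .
\end{aligned}\tag{A4}
$$

Inserting these into (A3) gives (7) and (9).

We can compare with known results at low twist. For $J=2$ and massless quarks, the partial-wave expansion of the exponential in (A2) gives

$$
\begin{aligned}
\langle\bar q(x)\gamma_\mu q(-x)\rangle&=ifm^2\Big[e^*_{\mu x}\frac{3j_1-2j_3}{\rho}+5e^*_{xx}\big((Px)P_\mu-m^2x_\mu\big)\frac{j_3}{\rho^3}\Big],\\
\langle\bar q(x)\sigma_{\mu\nu}q(-x)\rangle&=15f^Tm\Big[e^*_{x[\mu}P_{\nu]}\frac{j_2}{\rho^2}-\frac{m^2}2e^*_{xx}P_{[\mu}x_{\nu]}\frac{j_3}{\rho^3}\Big].
\end{aligned}\tag{A5}
$$

The $j_l$ are spherical Bessel functions of $\rho=\sqrt{(Px)^2-m^2x^2}$.

In the first line, with $y=Px$, the coefficients of $e^*_{\mu x}/y$ and $P_\mu e^*_{xx}/y^2$ add up to

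$$
15i\,\frac{j_2(y)}{y}+\frac{m^2x^2}{4}\,50i\,\frac{j_3(y)}{y^2}+\dots
$$

These terms are the Fourier transforms of $30u\bar u(2u-1)$ and $100u^2\bar u^2(2u-1)$. They agree with $\phi_2$ and $\phi_4$ of Ref. [3].

The second line gives, in the sign convention of Ref. [5],

$$
\phi_\perp^{[5]}=-30u\bar u(2u-1),\qquad\mathbb A=-60u^2\bar u^2(2u-1).\tag{A6}
$$

The arXiv version of that paper has the same $\phi_\perp$ but a plus sign in $\mathbb A$.

For $J=1$ the coefficient of $e^*_\mu$ in the vector matrix element is $fm(j_0-j_2/2)$. Its $m^2x^2/4$ term reproduces the twist-five DA $6u\bar u(1-u\bar u)$ of Ref. [9]. With quark masses, the first moments of (A3) for $J=1$ are

$$
\tfrac35a_1^\parallel=2\mu_+\mu_--\mu_-\frac{f^T}{f},\qquad\tfrac35a_1^\perp=\tfrac32\mu_+\mu_--\mu_-\frac{f}{2f^T}.
$$

These are the gluon-free terms of the exact operator relations in Ref. [15].

Finally we specify the gluon terms for $f_2(1270)$. For $n=(1,-\hat z)$, with $\bar q$, $G$ and $q$ at $\tau_3n$, $\tau_2n$ and $\tau_1n$, the twist-three DAs of Refs. [3,5] are defined by

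$$
\begin{aligned}
\langle\bar q\,ig_sG_{\mu\nu}\gamma_\alpha q\rangle&=-fm\,\ell_\alpha\ell_{[\mu}\mathbf e_{\perp\nu]}\int\!\mathcal D\alpha\,e^{iPn\sum\alpha_k\tau_k}\,\mathcal V,\\
\langle\bar q\,g_s\widetilde G_{\mu\nu}\gamma_\alpha\gamma_5q\rangle&=-fm\,\ell_\alpha\ell_{[\mu}\mathbf e_{\perp\nu]}\int\!\mathcal D\alpha\,e^{iPn\sum\alpha_k\tau_k}\,\mathcal A,\\
\langle\bar q\,\sigma_{n\beta}\,g_sG_n{}^{\beta}q\rangle&=f^Tm\,(Pn)^2\,\mathbf e_3\int\!\mathcal D\alpha\,e^{iPn\sum\alpha_k\tau_k}\,\mathcal T .
\end{aligned}\tag{A7}
$$

Our $\mathcal T$ is the combination $m^2\mathcal T_2/2-\mathcal T_1$ of Ref. [5].

Equations (12) and (13) hold for general DAs. In the numerical analysis we keep the lowest conformal spin,

$$
\mathcal A=0,\qquad(\mathcal V,\mathcal T)=360\,\alpha_1\alpha_2^2\alpha_3\,(\zeta_3,\xi_3),\qquad(K,L)=30u^2\bar u^2\,(\zeta_3,\xi_3).
$$

With $z=2u-1$, Eqs. (3.17) and (3.18) of Ref. [3] and the twist-three chiral-odd EOM relations of Ref. [5] then give

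$$
\begin{gathered}
\phi_\parallel=\phi_\perp=\tfrac{15}2z(1-z^2),\qquad g_v=5z^3-10\zeta_3P_3,\qquad g_a=5(1-2\zeta_3)P_2,\\
h_t=\tfrac{15}2zP_2+15\xi_3P_3,\qquad h_s=\tfrac{15}2(1+2\xi_3)P_2 .
\end{gathered}\tag{A8}
$$

Our $\phi_\perp$, $h_t$ and $h_s$ are defined with the opposite sign to $\phi_\perp$, $h_\parallel^{(t)}$ and $h_\parallel^{(s)}$ of Ref. [5]. They satisfy $h_t=zh_s+L'$, as the divergence of the axial current requires when (13) is included.

## References

1. I. I. Balitsky, V. M. Braun and A. V. Kolesnichenko, Nucl. Phys. B 312, 509 (1989); V. L. Chernyak and I. R. Zhitnitsky, Nucl. Phys. B 345, 137 (1990).
2. H.-Y. Cheng, Y. Koike and K.-C. Yang, Phys. Rev. D 82, 054019 (2010), arXiv:1007.3541.
3. V. M. Braun, N. Kivel, M. Strohmaier and A. A. Vladimirov, JHEP 06 (2016) 039, arXiv:1603.09154.
4. K.-C. Yang, arXiv:1010.2944.
5. M. Emmerich, M. Strohmaier and A. Schäfer, Phys. Rev. D 98, 014008 (2018). Formulas and numbers are quoted from arXiv:1804.02953.
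6. Z.-G. Wang, arXiv:1011.3200; T. M. Aliev, H. Dag, A. Kokulu and A. Ozpineci, arXiv:1908.00847.
7. H.-Y. Ci, T.-F. Wang and X.-C. Zhao, arXiv:2612.20496.
8. P. Ball and V. M. Braun, arXiv:hep-ph/9810475.
9. A. Bharucha, D. M. Straub and R. Zwicky, JHEP 08 (2016) 098, arXiv:1503.05534.
10. B. Geyer, M. Lazar and D. Robaschik, arXiv:hep-ph/0108061.
11. V. M. Braun and A. N. Manashov, JHEP 01 (2012) 085, arXiv:1111.6765.
12. H. Kawamura, J. Kodaira, C.-F. Qiao and K. Tanaka, arXiv:hep-ph/0109181; G. Bell, T. Feldmann, Y.-M. Wang and M. W. Y. Yip, arXiv:1308.6114.
13. I. I. Balitsky and V. M. Braun, Nucl. Phys. B 311, 541 (1989).
14. J. Charles, A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, arXiv:hep-ph/9812358; H. Hatanaka and K.-C. Yang, Phys. Rev. D 79, 114008 (2009).
15. V. M. Braun and A. Lenz, arXiv:hep-ph/0407282; P. Ball and R. Zwicky, arXiv:hep-ph/0601086, Eqs. (8) and (29).
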